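\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\renewcommand{\S}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dst}{d}

\title{Probability functions generated by convex-valued mappings:\\ first order information free of the dimension}
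\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algorithms for chance constrained optimization need subgradients of probability functions. These are usually obtained from the spherical radial decomposition, whose sampling variance grows with the dimension of the random vector and which does not apply as it stands to a random field. We derive a different formula. It uses a single boundary point, namely the first feasible point on a random ellipse through an infeasible sample. It holds for Gaussian vectors in any separable Banach space and has a counterpart for smooth positive densities on $\R^m$. We deduce local Lipschitz continuity, an exact subdifferential formula and a necessary and sufficient condition for differentiability. The formula is also an unbiased estimator. Its second moment does not depend on the dimension, is logarithmic in the number of affine constraints, and is optimal up to an absolute constant. As an application, for mappings with convex graph, the probability of failure is minimized to a prescribed relative accuracy with a dimension-free number of samples.
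\end{abstract}

\section{Introduction}

In many applications a decision $x$ is taken before a random element $\xi$ is observed, and the outcome is acceptable when $\xi$ falls in a set $\S(x)$. The reliability of the decision is measured by the probability function
\begin{equation}\label{P}
\varphi(x):=\Pb\big(\xi\in\S(x)\big).
\end{equation}
One either maximizes $\varphi$ or requires $\varphi(x)\ge p$. In both cases a nonlinear programming method asks for subgradients of $\varphi$, and for a way of computing them.

General expressions for $\nabla\varphi$ as a surface integral are classical \cite{Ury}. Implementable ones came from the spherical radial decomposition \cite{RP,vAH14,vAH17,HHP}, which parametrizes the boundary of $\S(x)\subseteq\R^m$ by rays from an interior point. Van Ackooij, P\'erez-Aros and Soto \cite{APS} carried this approach over to Lipschitz-like mappings $\S$ with convex values. They proved that $\varphi$ is locally Lipschitz and estimated its subdifferential by a spherical integral of coderivatives.

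The approach is tied to the dimension $m$. In high dimension a typical ray meets the boundary at a grazing angle, and the gradient estimator has second moment of order $\sqrt m$ even for a half-space (Remark~\ref{rem:srd}). For $m=\infty$ there is no uniform measure on the sphere. Yet this is the natural case in optimal control under random fields, where subdifferential formul\ae{} have been derived for finite-dimensional noise \cite{GH,probust}. Wang and Stadler \cite{WS} recently obtained unbiased estimators in infinite dimension by using the decomposition on a chosen finite-dimensional subspace and plain Monte Carlo on its complement. We know of no gradient estimator with a variance guarantee independent of the dimension for general convex-valued mappings.

This paper provides one. To describe it, let $\xi$ be centered Gaussian and let $\S(x)=\{z: g(x,z)\le0\}$ be convex, with $g$ smooth. Draw $\xi$ and an independent copy $\xi'$. If $\xi\notin\S(x)$, follow the ellipse $\xi\cos\theta+\xi'\sin\theta$ until it first meets $\S(x)$, at a point $\hat z$. Let $A$ be the event that this happens and that $\xi$ violates the half-space tangent to $\S(x)$ at $\hat z$. Then
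\begin{equation}\label{intro}
\nabla\varphi(x)=-\E\Big[\one_A\,\lambda\Big(\frac{\langle\nabla_zg(x,\hat z),\hat z\rangle}{\hat\sigma}\Big)\frac{\nabla_xg(x,\hat z)}{\hat\sigma}\Big].
\end{equation}
Here $\hat\sigma$ is the standard deviation of the linear functional $\nabla_zg(x,\hat z)$, and $\lambda(h)\le1+h_+$ is explicit; for $h\geq 0$ it is the hazard rate of the standard normal law. No dimension, angle, curvature or smoothing parameter appears. Our results are as follows.
\begin{enumerate}[label=\roman*)]
\item For Gaussian $\xi$ in a separable Banach space, $\varphi$ is Lipschitz and its subdifferential is contained in the set-valued version of \eqref{intro}. When the graph of $\S$ is Clarke regular, equality holds and differentiability is characterized (Theorem~\ref{main}). The same is true for smooth positive densities on $\R^m$, with a Hamiltonian trajectory in place of the ellipse.
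\item For $k$ affine constraints that fail with probability $\eps$ and whose normal speed is at most $L$, the estimator has second moment $O(L^2\eps\log(ek/\eps))$. This order is optimal. For infinitely many constraints, $\log k$ is replaced by a squared Gaussian width (Theorem~\ref{var}).
\item When the graph of $\S$ is convex, the minimal probability of failure is attained up to a factor $1+\delta$ from $O(\delta^{-2})$ failure samples. The constant depends neither on the dimension of $x$ nor on that of $\xi$ (Theorem~\ref{algo}).
\end{enumerate}

Several ingredients are borrowed. Counting crossings is Rice's method \cite{AW}, and its Hamiltonian form is the flux computation of transition state theory \cite{VT}. Random ellipses were used by Kane \cite{Kane} to bound Gaussian surface areas, and they underlie elliptical slice sampling \cite{MAM,GKH}. The Gaussian perimeter of open convex sets in infinite dimension is known to be finite \cite{CLMN}. Closest in spirit is Nazarov's argument \cite{Naz}, which attaches an outer normal ray to each boundary point. Because the Jacobian of that map involves curvature, it yields an inequality. What is new here is to attach the arc of the ellipse cut off by the tangent half-space. These arcs are disjoint by convexity, and rotation preserves the measure, so one obtains an identity that can be sampled.

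Section~\ref{sec2} fixes the setting. Section~\ref{sec3} establishes the hitting point identity. Section~\ref{sec4} contains the subdifferential formula and the variance bounds, and Section~\ref{sec5} applies them to reliability maximization. The identity for non-Gaussian densities is proved in the appendix.

\section{Notation, background and standing assumptions}\label{sec2}

\subsection{Basic notation and Gaussian measures}

Throughout, $\X$ is a separable reflexive Banach space and $\Z\neq\{0\}$ is a separable Banach space. We write $\B_r(z)$ for closed balls, $\dst(z,K)$ for the distance to a set, $t_+=\max\{t,0\}$, and $\Phi$ for the standard normal distribution function.

Let $\gamma$ be a centered Gaussian measure on $\Z$ with full support. Every Gaussian law takes this form after subtracting the mean and restricting to the support. For $\ell\in\Z^*$ put $\sigma(\ell)^2=\int\ell^2d\gamma$, and let $\varsigma=\sup_{\|\ell\|\le1}\sigma(\ell)$. Let $Q:\Z^*\to\Z$ be the covariance operator and $(H,|\cdot|_H)$ the Cameron--Martin space. Then $Q\Z^*\subseteq H$ is dense in $\Z$, and $|\ell(v)|\le\sigma(\ell)|v|_H$ for $v\in H$. We use three standard facts \cite{Bog,Phe}.
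\begin{enumerate}[label=(F\arabic*)]
\item Let $\sigma(e)=1$, $v=Qe$ and $\pi z=z-e(z)v$. Under $\gamma$, the variable $e(z)$ is standard normal and independent of $\pi z$. The law $\gamma_0$ of $\pi z$ is Gaussian with full support in $\ker e$.
\item A locally Lipschitz function on an open subset of a separable Banach space is G\^ateaux differentiable almost everywhere for every Gaussian measure with full support.
\item If a Borel function $M$ is finite $\gamma$-a.e. and $M(z+v)\le M(z)+|v|_H$ for all $z\in\Z$, $v\in H$, then $M$ is integrable and $\gamma(M>\int M\,d\gamma+t)\le e^{-t^2/2}$ for $t\ge0$.
\end{enumerate}

A \emph{convex body} is a closed convex set $K$ with nonempty interior, possibly unbounded. A \emph{normal} at $z\in\bd K$ is a functional $\nu\in\Z^*$ with $\sigma(\nu)=1$ and $\nu(y)\le\nu(z)$ for all $y\in K$. The point $z$ is \emph{smooth} if its normal is unique. We then denote the normal by $\nu_z$ and put $h_z=\nu_z(z)$.

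\subsection{Tools from generalized differentiation}

Tangent and normal cones, subdifferentials $\partial$, generalized directional derivatives $F^\circ$ and regularity are understood in the sense of Clarke \cite{Cla}. The coderivative of $\S$ is
\[
D^*\S(x,z)(z^*):=\{x^*\in\X^*:(x^*,-z^*)\in N_{\gph\S}(x,z)\}.
\]
For locally Lipschitz $F$, one has $y^*\in\partial F(y)$ if and only if $(y^*,-1)$ is normal to the epigraph at $(y,F(y))$. Moreover, $F$ is regular if and only if its epigraph is \cite[Theorem 2.4.9 and its corollary]{Cla}.

The expectation of a random subset of $\X^*$ is the set of expectations of its measurable selections. If the random set is integrably bounded with nonempty weakly compact convex values, its expectation is weakly compact and convex, and its support function is the expectation of the support functions \cite[Chapter V]{CV}.

\subsection{Assumptions on the set-valued mapping and first consequences}

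\begin{assumptions}\label{H}
There are an open convex set $U\subseteq\X$, a ball $\B_r(z_0)\subseteq\Z$ and a continuous nondecreasing function $\eta>0$ such that, for all $x,x'\in U$:
\begin{enumerate}[label=\alph*)]
\item $\S(x)$ is closed and convex and contains $\B_r(z_0)$;
\item $\dst(z,\S(x'))\le\eta(\|z\|)\|x-x'\|$ for all $z\in\S(x)$.
\end{enumerate}
In addition, one of the following two settings is in force.
\begin{enumerate}
\item[(G)] The law of $\xi$ is $\gamma$, and $\eta(t)\le Ce^{\kappa t^2}$ for some $C,\kappa\geq0$ with $2\kappa\varsigma^2<1$.
\item[(D)] $\Z=\R^m$, $\xi$ has density $e^{-V}$ with $V\in C^2(\R^m)$, and $\|z\|^{m+1}\eta(\|z\|)e^{-V(z)}$ is bounded. Here $\gamma$ is the standard Gaussian measure, so that $\sigma$ is the Euclidean norm.
\end{enumerate}
\end{assumptions}

In both settings the law of $\xi$ is $\varrho\gamma$, with $\varrho$ positive, continuous and bounded on bounded sets. In (G), $\varrho=1$. After decreasing $r$, we may and do assume $z_0\in H$.

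Condition b) is the Lipschitz-like property with a growth bound on the modulus. It refers to the norm of $\Z$. The sets may therefore move in directions outside $H$, for which no likelihood ratio exists.

\begin{lemma}\label{contr}
\begin{enumerate}[label=\alph*)]
\item Let $K\supseteq\B_\rho(y_0)$ be closed and convex, and let $\dst(y,K)\le\delta$. Then $y+t(y_0-y)\in K$ for $t=\min\{1,\delta/\rho\}$.
\item If $x\in U$, $z\in\bd\S(x)$ is smooth and $x^*\in D^*\S(x,z)(-\nu_z)$, then
\[
\|x^*\|\le\Lambda(x,z):=\eta(\|z\|)\,\nu_z(z-z_0)/r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) We may assume $0<t<1$. Write $y=y_1+y_2$ with $y_1\in K$ and $\|y_2\|\le\delta/(1-t)$. Then $(1-t)y+ty_0=(1-t)y_1+t\big(y_0+\frac{1-t}{t}y_2\big)$, and the last bracket lies in $\B_\rho(y_0)$.

b) Let $u\in\X$, let $(x_j,z_j)\to(x,z)$ in $\gph\S$ and let $t_j\downarrow0$. By a), for large $j$,
\[
z_j+t_j\eta(\|z_j\|)\|u\|(z_0-z_j)/r\in\S(x_j+t_ju).
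\]
Thus $\big(u,\eta(\|z\|)\|u\|(z_0-z)/r\big)$ is a Clarke tangent vector. Pairing it with $(x^*,\nu_z)$ gives $\langle x^*,u\rangle\le\Lambda(x,z)\|u\|$.
\end{proof}

By part a), a finite intersection of mappings satisfying a) and b) of Assumptions~\ref{H} with a common ball satisfies them too, with $\eta(t)$ multiplied by $(1+t+\|z_0\|)/r$. It is therefore enough to treat a single mapping.

The next lemma describes the boundary by local graphs, chosen independently of $x$.

\begin{lemma}\label{chart}
Let $B\subseteq\Z$ be an open ball of radius $r/4$. There are $e,v,\pi$ as in (F1), an open convex set $O$ with $\pi B\subseteq O\subseteq\ker e$, and a Lipschitz function $F:U\times O\to\R$, convex in its second argument, such that
\begin{equation}\label{epi}
z\in\S(x)\iff e(z)\ge F(x,\pi z)\qquad(x\in U,\ z\in B).
\end{equation}
A point $z\in B\cap\bd\S(x)$ is smooth if and only if $F(x,\cdot)$ has a G\^ateaux derivative $F'$ at $\zeta=\pi z$. In that case put $n=F'\circ\pi-e$. Then $\nu_z=n/\sigma(n)$, and $D^*\S(x,z)(-\nu_z)$ is nonempty, weakly compact and convex, with support function
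\begin{equation}\label{supp}
c(x,z;u)=F^\circ\big((x,\zeta);(u,0)\big)/\sigma(n).
\end{equation}
\end{lemma}

\begin{proof}
By density of $Q\Z^*$, choose $e$ and $a>0$ with $B+av\subseteq\inte\B_{r/2}(z_0)$. Let $O=\pi(\inte\B_{r/2}(z_0))$, and take $T$ larger than the supremum of $|e|$ on $B\cup\B_r(z_0)$. Define
\[
F(x,\zeta)=\min\{t\ge-T:\zeta+tv\in\S(x)\}.
\]
The function $F(x,\cdot)$ is convex and bounded by $T$ in absolute value on $\pi(\inte\B_r(z_0))$. It is therefore Lipschitz on $O$, uniformly in $x$. Since $z+av\in\S(x)$ for $z\in B$, convexity gives \eqref{epi}.

Fix $\zeta\in O$ and $y_0\in\B_{r/2}(z_0)$ with $\pi y_0=\zeta$. The point $y=\zeta+F(x,\zeta)v\in\S(x)$ satisfies $y_0=y+bv$ with $0\le b\le2T$. In particular $\|y\|\le R:=\|z_0\|+r+2T\|v\|$. Lemma~\ref{contr}\,a), applied to $\B_{r/2}(y_0)\subseteq\S(x')$, gives
\[
F(x',\zeta)\le F(x,\zeta)+4T\eta(R)\|x-x'\|/r .
\]
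Hence $F$ is Lipschitz.

By \eqref{epi}, $\S(x)$ and $\gph\S$ are locally the epigraphs of $F(x,\cdot)$ and $F$. This proves the assertions on smoothness and on $\nu_z$. It also shows that $x^*\in D^*\S(x,z)(-\nu_z)$ if and only if $(\sigma(n)x^*,F')\in\partial F(x,\zeta)$.

To obtain \eqref{supp}, it remains to check that every $(y^*,\zeta^*)\in\partial F(x,\zeta)$ has $\zeta^*=F'$. Difference quotients of convex functions are monotone and $F$ is continuous. So, for $y\in\ker e$ and small $t>0$,
\[
\zeta^*(y)\le F^\circ\big((x,\zeta);(0,y)\big)\le\big(F(x,\zeta+ty)-F(x,\zeta)\big)/t.
\]
Letting $t\downarrow0$ gives $\zeta^*(y)\le F'(y)$ for all $y$, whence $\zeta^*=F'$.
\end{proof}

\section{Hitting point decomposition of the surface measure}\label{sec3}

In this section $K$ is a fixed convex body. We apply Lemma~\ref{chart} to the constant mapping $K$ and omit $x$. On each ball $B$, define the Gaussian surface measure by
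\begin{equation}\label{surf}
\int_{B\cap\bd K}\psi\,d\gamma_{\bd K}:=\int_O(\one_B\psi)\big(\zeta+F(\zeta)v\big)\,\Phi'(F(\zeta))\,\sigma(n)\,\gamma_0(d\zeta).
\end{equation}
By (F2), it is carried by smooth points. For the standard Gaussian measure on $\R^m$, it is the Gaussian density times the Hausdorff measure $\mathcal H^{m-1}$.

\subsection{Crossings of a random ellipse}

Let $\xi,\xi'$ be independent with law $\gamma$, and set
\[
\xi_\theta=\xi\cos\theta+\xi'\sin\theta,\qquad\dot\xi_\theta=-\xi\sin\theta+\xi'\cos\theta .
\]
For each $\theta$, the pair $(\xi_\theta,\dot\xi_\theta)$ has the law of $(\xi,\xi')$. We need the following version of Rice's formula, valid for every convex body.

\begin{lemma}\label{rice}
The local definitions \eqref{surf} are consistent, and for every Borel function $\Psi\ge0$,
\begin{equation}\label{eq:rice}
\E\sum_{\substack{\theta\in(0,2\pi)\\ \xi_\theta\in\bd K}}\Psi(\theta,\xi_\theta,\dot\xi_\theta)
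=\int_0^{2\pi}\!\!\int_{\bd K}\E\big[\Psi(\theta,z,\xi')\,|\nu_z(\xi')|\big]\,\gamma_{\bd K}(dz)\,d\theta .
\end{equation}
In particular, almost surely, every $\theta\in(0,2\pi)$ with $\xi_\theta\in\bd K$ gives a smooth point whose normal does not vanish on $\dot\xi_\theta$.
\end{lemma}

\begin{proof}
Suppose first that $\Psi(\theta,z,\cdot)=0$ for $z$ outside one ball $B$. Condition on $(\pi\xi,\pi\xi')$ and put $\zeta_\theta=\pi\xi_\theta$. The function $\beta(\theta)=F(\zeta_\theta)$ is locally Lipschitz on the open set where $\zeta_\theta\in O$. By (F1), the pair $(e(\xi),e(\xi'))$ is conditionally standard normal in $\R^2$.

The conditions $e(\xi_\theta)=\beta(\theta)$ and $e(\dot\xi_\theta)=s$ say that this pair equals
\[
\Xi(\theta,s)=\big(\beta(\theta)\cos\theta-s\sin\theta,\ \beta(\theta)\sin\theta+s\cos\theta\big).
\]
The map $\Xi$ has Jacobian $|\beta'(\theta)-s|$, and the normal density at $\Xi(\theta,s)$ is $\Phi'(\beta(\theta))\Phi'(s)$. By the area formula, the conditional expectation of the sum in \eqref{eq:rice} equals
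\[
\iint\Psi\big(\theta,\zeta_\theta+\beta(\theta)v,\dot\zeta_\theta+sv\big)\,|\beta'(\theta)-s|\,\Phi'(\beta(\theta))\Phi'(s)\,ds\,d\theta .
\]

Now fix $\theta$ and remove the conditioning. By (F2), $F$ is almost surely G\^ateaux differentiable at $\zeta_\theta$ when $\zeta_\theta\in O$. As $F$ is Lipschitz, the chain rule applies and gives $\beta'(\theta)-s=n(\dot\zeta_\theta+sv)$. With $s$ standard normal, $\dot\zeta_\theta+sv$ has law $\gamma$ and is independent of $\zeta_\theta$. Since $n=\sigma(n)\nu_z$, we obtain \eqref{eq:rice}.

For $\Psi=\psi(z)$ supported in two balls, the left side of \eqref{eq:rice} does not depend on the chart. This proves consistency. A countable partition of $\Z$ gives the general formula. For the last assertion, take for $\Psi$ the indicator of the exceptional set.
\end{proof}

\subsection{The hitting point identity}

We attach to $K$ a random boundary point $\hat z$, with normal $\hat\nu$, an event $A\subseteq\{\xi\notin K\}$ and a weight $W\ge0$. Products with $W$ are understood to vanish outside $A$.

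\smallskip\noindent\emph{Setting (G).} Let $\tau$ be the first $\theta\in[0,2\pi)$ with $\xi_\theta\in K$, if there is one, and let $\hat z=\xi_\tau$. Let $A$ be the event that $\tau$ exists and is positive, $\hat z$ is smooth, and $\hat\nu(\xi)>\hat\nu(\hat z)$. Put
\[
W=\one_A\,\lambda(\hat\nu(\hat z)),\qquad
\lambda(h)=\begin{cases}\Phi'(h)/(1-\Phi(h)),&h\ge0,\\[2pt]
\Phi'(h)/(e^{-h^2/2}-\Phi(h)),&h<0.\end{cases}
\]
The usual Gaussian tail estimates give $0<\lambda(h)\le1+h_+$.

\smallskip\noindent\emph{Setting (D).} Let $\xi'$ be standard Gaussian and independent of $\xi$, and solve $\ddot q_t=-\nabla V(q_t)$ with $q_0=\xi$ and $\dot q_0=\xi'$. Let $\tau=\inf\{t\ge0:q_t\in K\}$ and $\hat z=q_\tau$. Let $A$ be the event that $0<\tau<\infty$, $\hat z$ is smooth, and
\[
\int_0^\tau\langle\hat\nu,\nabla V(q_t)\rangle_+\,dt<-\langle\hat\nu,\dot q_\tau\rangle .
\]
Put $W=2\cdot\one_A\,\langle\hat\nu,\nabla V(\xi)\rangle_+$.

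\begin{theorem}\label{hit}
In both settings, for every convex body $K$ and every Borel function $\psi\ge0$,
\begin{equation}\label{eq:hit}
\int_{\bd K}\psi\,\varrho\,d\gamma_{\bd K}=\E[W\psi(\hat z)].
\end{equation}
\end{theorem}

\begin{proof}
We treat (G) here and (D) in the appendix. Call $\theta\in(0,2\pi)$ \emph{accepted} if $z=\xi_\theta$ is a smooth boundary point with
\[
\nu_z(\dot\xi_\theta)<0\quad\text{and}\quad\nu_z(\xi)>h_z .
\]
Suppose that $\theta$ is accepted. The function $t\mapsto\nu_z(\xi_t)$ is a sinusoid of period $2\pi$ which crosses the level $h_z$ downwards at $\theta$. Modulo $2\pi$, it exceeds $h_z$ exactly on one open arc ending at $\theta$. This arc contains $0$, so it contains $[0,\theta)$. As $K\subseteq\{\nu_z\le h_z\}$, we conclude that $\theta=\tau$ and that $A$ occurs.

Conversely, suppose that $A$ occurs. By Lemma~\ref{rice}, $\hat\nu(\dot\xi_\tau)\ne0$ almost surely. If this number were positive, then $F(\pi\xi_t)-e(\xi_t)$ would have a positive derivative at $\tau$. By \eqref{epi}, the ellipse would then lie in $K$ just before $\tau$, which is impossible. So $\tau$ is accepted.

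Consequently, almost surely, $\one_A\psi(\hat z)$ is the sum of $\psi(\xi_\theta)$ over all accepted $\theta$. We have $\xi=\xi_\theta\cos\theta-\dot\xi_\theta\sin\theta$, and $s=-\nu_z(\xi')$ is standard normal. Thus \eqref{eq:rice} yields
\[
\E[\one_A\psi(\hat z)]=\int_{\bd K}\psi(z)\,a(h_z)\,\gamma_{\bd K}(dz),
\]
where
\[
a(h)=\int_0^{2\pi}\!\!\int_0^\infty\one_{\{h\cos\theta+s\sin\theta>h\}}\,s\,\Phi'(s)\,ds\,d\theta .
\]

The function $a$ is the same for every space and every body, so we may compute it for $K=(-\infty,h]\subseteq\R$. There $\gamma_{\bd K}$ has mass $\Phi'(h)$ and $A=\{\xi>h,\ -\sqrt{\xi^2+\xi'^2}\le h\}$. This event has probability $1-\Phi(h)$ if $h\ge0$, and $e^{-h^2/2}-\Phi(h)$ if $h<0$. Hence $a=1/\lambda$. Replacing $\psi(z)$ by $\lambda(h_z)\psi(z)$ finishes the proof.
\end{proof}

For $k$ affine constraints in setting (G), each constraint excludes an explicit arc of the ellipse. Once the $k$ functionals have been evaluated at $\xi$ and $\xi'$, sorting these arcs gives $\tau$ in $O(k\log k)$ operations.

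\section{Lipschitz continuity and subdifferential of the probability function}\label{sec4}

From now on $\hat z$, $\hat\nu$, $A$ and $W$ refer to the body $K=\S(x)$.

\subsection{The subgradient formula}

\begin{theorem}\label{main}
Under Assumptions~\ref{H}, the function $\varphi$ is Lipschitz on $U$, and for every $x\in U$,
\begin{equation}\label{eq:main}
\partial\varphi(x)\subseteq-\E\big[W\,D^*\S(x,\hat z)(-\hat\nu)\big].
\end{equation}
Suppose in addition that $\gph\S$ is regular at $(x,z)$ for $\gamma_{\bd\S(x)}$-almost every $z$. Then:
\begin{enumerate}[label=\alph*)]
\item $-\varphi$ is regular at $x$, equality holds in \eqref{eq:main}, and
\[
\varphi'(x;u)=-\E[W\,c(x,\hat z;u)]\quad\text{for all }u\in\X;
\]
\item $\varphi$ is G\^ateaux differentiable at $x$ if and only if $D^*\S(x,z)(-\nu_z)$ is a singleton for $\gamma_{\bd\S(x)}$-almost every $z$.
\end{enumerate}
\end{theorem}

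\begin{proof}
Let $(\chi_i)_{i\ge1}$ be a locally finite continuous partition of unity on $\Z$, each $\chi_i$ being supported in an open ball $B_i$ of radius $r/4$. Put
\[
\varphi_i(x)=\int_{\S(x)}\chi_i\varrho\,d\gamma,\qquad\mu_x=\varrho\,\gamma_{\bd\S(x)},
\]
so that $\varphi=\sum_i\varphi_i$. We proceed through three claims.

\smallskip\noindent\textbf{Claim 1:} \emph{Each $\varphi_i$ is Lipschitz on $U$, and
\begin{equation}\label{local}
(-\varphi_i)^\circ(x;u)\le\int\chi_i(z)\,c(x,z;u)\,\mu_x(dz).
\end{equation}
Under the regularity hypothesis, the right side equals $(-\varphi_i)'(x;u)$.}

Use the chart of Lemma~\ref{chart} on $B_i$. By (F1) and \eqref{epi},
\[
\varphi_i(x)=\int_OJ\big(\zeta,F(x,\zeta)\big)\,\gamma_0(d\zeta),\qquad
J(\zeta,b)=\int_b^\infty(\chi_i\varrho)(\zeta+tv)\,\Phi'(t)\,dt .
\]
The derivative $-\partial_bJ$ is continuous, nonnegative and bounded, and $F$ is Lipschitz. Hence $\varphi_i$ is Lipschitz, and Fatou's lemma gives
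\[
(-\varphi_i)^\circ(x;u)\le\int_O(\chi_i\varrho)\big(\zeta+F(x,\zeta)v\big)\,\Phi'(F(x,\zeta))\,F^\circ\big((x,\zeta);(u,0)\big)\,\gamma_0(d\zeta).
\]
By \eqref{supp} and \eqref{surf}, this is \eqref{local}. Where $\gph\S$ is regular, so is $F$, and its ordinary directional derivative exists and equals $F^\circ$. Dominated convergence then gives the last assertion.

\smallskip\noindent\textbf{Claim 2:} \emph{The numbers
\[
\delta_N:=\sup_{x\in U}\int\sum_{i>N}\chi_i(z)\,\Lambda(x,z)\,\mu_x(dz),\qquad N\geq0,
\]
are finite and tend to $0$.}

Consider (G) first. Define
\[
\mathcal D(y)=\inf\{|v|_H:\ v\in H,\ \|y-v\|<r/2\},\qquad M=\max_\theta\|\xi_\theta\| .
\]
The function $\mathcal D$ is finite, upper semicontinuous and satisfies the hypothesis of (F3). Thus $Y:=2(\mathcal D(\xi)+|z_0|_H)$ has moments of all orders. Applying (F3) on $\Z\times\Z$ to $M/\varsigma$ shows that $\E e^{\kappa'M^2}<\infty$ whenever $2\kappa'\varsigma^2<1$.

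On $A$ we have $\hat\nu(\hat z)<\hat\nu(\xi)$. Also $r\|\hat\nu\|\le\hat\nu(\hat z-z_0)$, because $\B_r(z_0)\subseteq\S(x)$. Hence, for $v\in H$ with $\|\xi-v\|<r/2$,
\[
\hat\nu(\hat z-z_0)\le\hat\nu(\xi-z_0)\le|v|_H+|z_0|_H+\tfrac r2\|\hat\nu\|\le|v|_H+|z_0|_H+\tfrac12\hat\nu(\hat z-z_0).
\]
It follows that $\hat\nu(\hat z-z_0)\le Y$ and $\hat\nu(\hat z)\le Y+|z_0|_H$. Therefore
\begin{equation}\label{major}
W\Lambda(x,\hat z)\le\mathcal M:=(1+Y+|z_0|_H)\,Y\,\eta(M)/r .
\end{equation}
The variable $\mathcal M$ does not depend on $x$ and is integrable by H\"older's inequality. By Theorem~\ref{hit},
\[
\delta_N\le\E\Big[\mathcal M\,\max_\theta\sum_{i>N}\chi_i(\xi_\theta)\Big].
\]
The ellipse is compact and the partition is locally finite, so the maximum vanishes for large $N$. Dominated convergence proves the claim.

In setting (D), $\mu_x=e^{-V}\mathcal H^{m-1}$ on $\bd\S(x)$ and $\Lambda(x,z)e^{-V(z)}\le C(1+\|z\|)^{-m}$. By monotonicity of the surface area of convex bodies, $\mathcal H^{m-1}(\bd\S(x)\cap\B_R(0))\le C_mR^{m-1}$. Summing over dyadic shells shows that $\int\Lambda\,d\mu_x$ is bounded and that the contribution of $\{\|z\|>R\}$ is $O(1/R)$, uniformly in $x$. Since $\sum_{i>N}\chi_i$ vanishes on $\B_R(0)$ for large $N$, the claim follows.

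\smallskip\noindent\textbf{Claim 3:} \emph{The function $\varphi$ is Lipschitz on $U$, and $(-\varphi)^\circ(x;u)\le\int c(x,z;u)\,\mu_x(dz)$. Under the regularity hypothesis, the right side equals $(-\varphi)'(x;u)$.}

Let $N<N'$. By Claim 1 and Lemma~\ref{contr}\,b), the generalized directional derivative of $-\sum_{N<i\le N'}\varphi_i$ is at most $\delta_N\|u\|$ throughout $U$. By the mean value theorem, this sum is $\delta_N$-Lipschitz on $U$. Letting $N'\to\infty$, so is $\sum_{i>N}\varphi_i$. The case $N=0$ shows that $\varphi$ is Lipschitz. For the other assertions, apply Claim 1 to the first $N$ terms, bound the remainder by $\delta_N\|u\|$, and let $N\to\infty$.

\smallskip
By Theorem~\ref{hit}, $\int c(x,z;u)\,\mu_x(dz)=\E[Wc(x,\hat z;u)]$. This is the support function of $\E[WD^*\S(x,\hat z)(-\hat\nu)]$. Since $\partial\varphi=-\partial(-\varphi)$, Claim 3 gives \eqref{eq:main} and a).

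For b), the sublinear function $-\varphi'(x;\cdot)$ is linear if and only if
\[
\int\big(c(x,z;u)+c(x,z;-u)\big)\,\mu_x(dz)=0\quad\text{for all }u .
\]
The integrand is nonnegative. Letting $u$ range over a countable dense set, we see that this holds if and only if the coderivative is almost everywhere a singleton.
\end{proof}

\subsection{Variance of the resulting estimator}

Choose measurably $\hat x^*\in D^*\S(x,\hat z)(-\hat\nu)$, and set
\[
G:=-W\hat x^* .
\]
Under the regularity hypothesis of Theorem~\ref{main}, every such choice gives $\E G\in\partial\varphi(x)$. Note that $G=0$ when $\xi\in\S(x)$. Thus, with $\eps=1-\varphi(x)>0$, we have $\E\|G\|^2=\eps\,\E[\|G\|^2\mid\xi\notin\S(x)]$.

\begin{theorem}\label{var}
Let Assumptions~\ref{H} hold.
\begin{enumerate}[label=\alph*)]
\item In setting (G), $\sup_{x\in U}\E\|G\|^q<\infty$ for every $q\ge1$ with $2q\kappa\varsigma^2<1$.
\end{enumerate}
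Now fix $x$ with $\eps>0$. Suppose that, on $A$, we have $\|\hat x^*\|\le L$ and $\hat\nu\in\mathcal N$, where $\mathcal N\subseteq\{\nu:\sigma(\nu)=1\}$ is a fixed nonempty set.
\begin{enumerate}[label=\alph*),resume]
\item In setting (G), with $w=\E\sup_{\nu\in\mathcal N}\nu(\xi)$,
\[
\E\big[\|G\|^2\mid\xi\notin\S(x)\big]\le L^2\Big(1+w+\sqrt{2\log(e/\eps)}\Big)^2 .
\]
If $\mathcal N$ has $k$ elements, then $w\le\sqrt{2\log k}$.
\item In setting (D), if $\nabla^2V\preceq I$ and $\mathcal N$ has $k$ elements,
\[
\E\big[\|G\|^2\mid\xi\notin\S(x)\big]\le8L^2\log(ek/\eps).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part a) follows from Lemma~\ref{contr}\,b), \eqref{major} and H\"older's inequality.

For the other parts, suppose that a random variable $X$ satisfies $\Pb(X>t)\le ke^{-t^2/2}$ for $t\ge0$. Then
\begin{equation}\label{cond}
\E[X_+^2\mid\xi\notin\S(x)]\le\int_0^\infty\min\{1,ke^{-s/2}/\eps\}\,ds=2\log(ek/\eps).
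\end{equation}

b) We may assume $w<\infty$. Put $X=\sup_{\mathcal N}\nu(\xi)-w$. On $A$ we have $\hat\nu(\hat z)<\hat\nu(\xi)\le w+X$, and so $\|G\|\le L(1+w+X_+)$. By (F3), inequality \eqref{cond} applies with $k=1$, and Minkowski's inequality gives the result. The bound on $w$ is the usual one for a maximum of $k$ standard normal variables.

c) For $a\in\R^m$ we have $V(y-a)\le V(y)-\langle a,\nabla V(y)\rangle+\|a\|^2/2$. Exponentiating and integrating gives $\E e^{\langle a,\nabla V(\xi)\rangle}\le e^{\|a\|^2/2}$. Hence \eqref{cond} applies to $X=\max_{\mathcal N}\langle\nu,\nabla V(\xi)\rangle$. Finally, $\|G\|\le2LX_+$.
\end{proof}

Part c) does not require $V$ to be convex. Part b) implies $\|\E G\|\le L\eps(1+w+\sqrt{2\log(e/\eps)})$, a bound of the type known from Gaussian anti-concentration \cite{Naz,CCK}. The theorem says that a single failure sample already has the size of this bound on $\|\E G\|/\eps$.

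\begin{remark}[Optimality]
Let $\xi$ be standard Gaussian in $\R^k$ and $\S(x)=\{z:\max_iz_i\le x\}$, so that $L=1$. If $\eps\le1/2$, then $\eps\le k(1-\Phi(x))\le2\eps$. For an absolute constant $c_0>0$, this gives
\[
\varphi'(x)=k\Phi'(x)\Phi(x)^{k-1}\ge\tfrac12\eps\lambda(x)\ge c_0\,\eps\sqrt{\log(ek/\eps)} .
\]
By Jensen's inequality, every unbiased estimator that vanishes on $\{\xi\in\S(x)\}$ has conditional second moment at least $c_0^2\log(ek/\eps)$. For $\eps=1/2$, every unbiased estimator whatsoever has second moment at least $\frac14c_0^2\log(ek)$. So b) and c) are sharp up to an absolute constant.
\end{remark}

\begin{remark}[Comparison with the spherical radial decomposition]\label{rem:srd}
Let $\xi$ be standard Gaussian in $\R^m$ and $0\in\inte K$, where $K=\S(x)$. Suppose that the coderivative is a singleton $\{x^*(z)\}$, and let $f_m$ be the density of $\|\xi\|$. The spherical radial estimator draws a uniform direction and finds the boundary point $z$ on that ray, if any. It returns $G_{\rm sr}=-\|z\|f_m(\|z\|)x^*(z)/h_z$. Polar coordinates and Theorem~\ref{hit} give, respectively,
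\[
\E\|G_{\rm sr}\|^2=\int\|x^*\|^2\,\frac{\|z\|f_m(\|z\|)}{h_z}\,d\gamma_{\bd K},\qquad
\E\|G\|^2=\int\|x^*\|^2\,\lambda(h_z)\,d\gamma_{\bd K}.
\]
Take $\S(x)=\{z_1\le x\}$ at $x=1$. Then $h_z=1$, and a fixed proportion of $\gamma_{\bd K}$ lies where $|\,\|z\|-\sqrt m\,|\le1$. On that set $f_m(\|z\|)$ is bounded below for $m\ge4$. The first integral is thus of order $\sqrt m$, whereas the second equals $\Phi'(1)\lambda(1)<0.37$ for all $m$. The same formul\ae{} show that $G_{\rm sr}$ can be the better estimator when $m$ is small and the boundary is far away.
\end{remark}

\subsection{Application to systems of inequalities}

Let $T$ be a compact metric space and $\S(x)=\{z:g_s(x,z)\le0\text{ for all }s\in T\}$. We assume that each $g_s$ is Fr\'echet differentiable and that $g_s(x,z)$ and $\nabla g_s(x,z)$ are continuous in $(s,x,z)$. Write $T(x,z)$ for the set of active indices. Only the sets $\S(x)$ have to be convex, so quasi-convex constraints as in \cite{APS} are allowed.

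\begin{corollary}\label{sys}
Suppose that Assumptions~\ref{H} hold and that $\nabla_zg_s(x,z)\ne0$ whenever $z\in\S(x)$ and $s\in T(x,z)$. Then, for every $x\in U$,
\[
\partial\varphi(x)=-\E\Big[W\ \overline{\rm co}\Big\{\frac{\nabla_xg_s(x,\hat z)}{\sigma(\nabla_zg_s(x,\hat z))}:s\in T(x,\hat z)\Big\}\Big].
\]
In particular, $\varphi$ is G\^ateaux differentiable at $x$ if no two distinct constraints active at a common point of $\S(x)$ have positively proportional $z$-gradients there.
\end{corollary}

\begin{proof}
The function $g=\max_sg_s$ is regular, and $\partial g$ is the closed convex hull of the active gradients \cite[Theorem 2.8.2]{Cla}. Let $z$ be a smooth boundary point and $s\in T(x,z)$. Since $g_s(x,\cdot)\le0$ on the convex set $\S(x)$, the functional $\nabla_zg_s(x,z)$ is a positive multiple of $\nu_z$. By compactness of $T(x,z)$, these multiples are bounded away from zero, so $0\notin\partial g(x,z)$.

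By \cite[Theorem 2.4.7 and Corollary 1]{Cla}, $\gph\S$ is then regular at $(x,z)$, with normal cone $\R_+\partial g(x,z)$. Normalizing the $z$-component to $\nu_z$ identifies the coderivative, and Theorem~\ref{main} applies. Under the last hypothesis, only one index is active at each smooth point.
\end{proof}

The last hypothesis is of the same kind as the rank-two qualification used for finite systems in \cite{vAH17}. For a single constraint in setting (G), we recover \eqref{intro}.

\begin{example}[Pointwise constraints on a Gaussian field]
Let $(\xi(s))_{s\in T}$ be a centered Gaussian process with continuous paths and standard deviations $\sigma_s$, and let
\[
\varphi(x)=\Pb\big(\xi(s)\le b_s(x)\text{ for all }s\in T\big).
\]
Assume that $b_s(x)$ and $\nabla b_s(x)$ are continuous in $(s,x)$, and that $b_s\ge r>0$ and $\|\nabla b_s\|\le L_0$ on $U$. This is the form taken by a joint state constraint for a linear equation with continuous solutions and an additive Gaussian source.

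Let $\Z$ be the support of the law of $\xi$ in $C(T)$. If $z\in\S(x)$, then $(1-t)z\in\S(x')$ for $t=\min\{1,L_0\|x-x'\|/r\}$. So Assumptions~\ref{H} hold with $z_0=0$ and $\eta$ affine. Active indices have $z(s)\ge r$, and hence $\sigma_s>0$.

Suppose that no two distinct variables $\xi(s)$ of positive variance are positive multiples of each other. Corollary~\ref{sys} shows that $\varphi$ is G\^ateaux differentiable on $U$, with
\[
\nabla\varphi(x)=\E\Big[\one_A\,\lambda\Big(\frac{b_{\hat s}(x)}{\sigma_{\hat s}}\Big)\frac{\nabla b_{\hat s}(x)}{\sigma_{\hat s}}\Big].
\]
Here $\hat s$ is the unique index active at $\hat z$, and $A$ requires $\xi(\hat s)>b_{\hat s}(x)$. The field is not truncated. By Theorem~\ref{var}\,a), the estimator has moments of all orders, even if $\sigma_s$ vanishes on part of $T$. If $\min_s\sigma_s>0$, part b) applies with $L=L_0/\min_s\sigma_s$ and $w=\E\max_s\xi(s)/\sigma_s$.
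\end{example}

\section{Application to reliability maximization}\label{sec5}

When failures are rare, only relative errors in $\eps(x)=1-\varphi(x)$ are meaningful. Conditioning $G$ on failure divides its mean by $\eps(x)$, which is the right normalization for this purpose.

Let $\X$ be a Hilbert space. Suppose that $\gph\S$ is convex and that the law of $\xi$ is log-concave, which is automatic in setting (G). Let $\mathcal C\subseteq U$ be closed and convex with diameter $D<\infty$, and assume
\[
\varphi\ge p_0>0\ \text{ on }\mathcal C,\qquad\eps_*:=\min_{\mathcal C}\eps>0,\qquad
\E[\|G\|^2\mid\xi\notin\S(x)]\le\Gamma^2\ \text{ on }\mathcal C .
\]
The selection defining $G$ is taken to be jointly measurable. If $L$ and $w$ in Theorem~\ref{var}\,b) are uniform on $\mathcal C$, one may take $\Gamma=L(1+w+\sqrt{2\log(e/\eps_*)})$.

Starting from $x_1\in\mathcal C$, we run the projected stochastic subgradient method \cite{NJLS}:
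\[
x_{j+1}=P_{\mathcal C}(x_j+\alpha G_j),\qquad\alpha=\frac{D}{\Gamma\sqrt N},
\]
where $G_j$ is a fresh sample of $G$ at $x_j$, conditioned on $\xi\notin\S(x_j)$.

\begin{theorem}\label{algo}
Let $\delta\in(0,1]$ and $N\ge64D^2\Gamma^2/(p_0\delta)^2$, and let $I$ be independent and uniform on $\{1,\dots,N\}$. Then $\eps(x_I)\le(1+\delta)\eps_*$ with probability at least $3/4$.
\end{theorem}

\begin{proof}
The function $\log\varphi$ is concave \cite{Pre,Bor}, so $\varphi$ has a maximizer $x_*$ on the weakly compact set $\mathcal C$. Convex sets are regular. By Theorem~\ref{main}, $\E G/\varphi(x)$ is therefore a supergradient of $\log\varphi$ at $x$. Hence, for $x\in\mathcal C$,
\[
\langle\E G,x_*-x\rangle\ge\varphi(x)\log\frac{\varphi(x_*)}{\varphi(x)}\ge p_0\big(\eps(x)-\eps_*\big).
\]
Dividing by $\eps(x)$ gives $\E[\langle G_j,x_*-x_j\rangle\mid x_j]\ge p_0(1-\eps_*/\eps(x_j))$. Since the projection is nonexpansive,
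\[
\|x_{j+1}-x_*\|^2\le\|x_j-x_*\|^2-2\alpha\langle G_j,x_*-x_j\rangle+\alpha^2\|G_j\|^2 .
\]
Taking expectations and summing over $j$, we obtain
\[
\E\Big[1-\frac{\eps_*}{\eps(x_I)}\Big]\le\frac{D\Gamma}{p_0\sqrt N}\le\frac\delta8 .
\]
The random variable on the left is nonnegative, and it exceeds $\delta/2$ when $\eps(x_I)>(1+\delta)\eps_*$. Markov's inequality concludes the proof.
\end{proof}

In general, a failure sample costs at most $1/\eps_*$ draws on average, by rejection. For $k$ affine constraints under Gaussian noise, the method of Karp and Luby \cite{KLM} does better. One picks a constraint with probability proportional to its own failure probability and draws $\xi$ conditioned on violating it. One then accepts with probability equal to the reciprocal of the number of violated constraints. This produces an exact failure sample in at most $k$ trials on average. The whole computation then takes
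\[
O\Big(\frac{D^2L^2}{p_0^2\delta^2}\,\log\frac{ek}{\eps_*}\Big)
\]
iterations, and the rarity of failure enters only through the logarithm.

\section{Conclusions}

We have expressed the subdifferential of a probability function with convex-valued constraints through one hitting point of a measure preserving flow. This gives an exact first order calculus for Gaussian noise of any dimension, finite or not. It also gives unbiased subgradients whose second moment has the optimal order.

Some restrictions remain. The hitting point is assumed to be computed exactly, and outside the Gaussian case this requires solving a differential equation whose discretization we have not analyzed. Densities that vanish or jump, which \cite{APS} allows in finite dimension, are not covered. Finally, the global guarantee of Section~\ref{sec5} needs a convex graph, although the results of Section~\ref{sec4} do not.

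\appendix
\section{The hitting point identity for smooth densities}

\begin{proof}[Proof of Theorem~\ref{hit} in setting (D)]
The function $V$ is bounded below, because $e^{-V}$ is continuous and tends to zero at infinity. By conservation of energy, the flow $T_t$ of $\dot q=p$, $\dot p=-\nabla V(q)$ is therefore defined for all times. It is of class $C^1$ and preserves both Lebesgue measure and the density $e^{-V(q)}\phi_m(p)$ of $(\xi,\xi')$, where $\phi_m$ is the standard Gaussian density.

Let $z\in\bd K$ be smooth and let $p$ satisfy $s:=\langle\nu_z,p\rangle>0$. Write $(y_t,\dot y_t)=T_t(z,p)$ and put
\[
I(t)=\int_0^t\langle\nu_z,\nabla V(y_u)\rangle_+\,du,\qquad t_*=\sup\{t:I(t)<s\}.
\]
Let $\mathcal P$ be the set of such triples $(z,p,t)$ with $0<t<t_*$. For $0\le u<t_*$ we have $\langle\nu_z,\dot y_u\rangle\ge s-I(u)>0$. Thus, for $0<u<t_*$, the point $y_u$ lies strictly outside the tangent half-space at $z$, and hence outside $K$.

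It follows that the trajectory started at $(y_t,-\dot y_t)$ first meets $K$ at time $t$, at the point $z$, with velocity $-p$. Comparing with the definition of $A$, we see that
\[
\Theta(z,p,t)=(y_t,-\dot y_t)
\]
is a bijection from $\mathcal P$ onto the set of values of $(\xi,\xi')$ for which $A$ occurs.

The map $\Theta$ is locally Lipschitz. Since $\det DT_t=1$, its Jacobian with respect to $\mathcal H^{m-1}(dz)\,dp\,dt$ is the normal component $s$ of the vector field at $(z,p)$. By the area formula, the law of $(\xi,\xi')$ restricted to $A$ is the image under $\Theta$ of
\[
s\,e^{-V(z)}\phi_m(p)\,\mathcal H^{m-1}(dz)\,dp\,dt\quad\text{on }\mathcal P .
\]
This measure has mass $\Pb(A)\le1$. Hence $t_*<\infty$, and so $I(t_*)=s$, for almost every $(z,p)$. Under $\Theta$, the weight $W$ corresponds to $2I'(t)$. Therefore
\[
\E[W\psi(\hat z)]=\int_{\bd K}\psi(z)e^{-V(z)}\int_{\{s>0\}}2s\,I(t_*)\,\phi_m(p)\,dp\ \mathcal H^{m-1}(dz).
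\]
The inner integral equals $2\int_0^\infty s^2\Phi'(s)\,ds=1$, which proves \eqref{eq:hit}.
\end{proof}

\end{document}
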